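# Radiationless Travelling Waves Of Arbitrarily Large Power In Saturable Nonlinear Schrödinger Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exponentially localised travelling waves of the photorefractive lattice have so far been known from computation and formal asymptotics. Their existence is proved here for every coupling strength outside one explicit sequence tending to zero. The waves form infinitely many connected families. Along each, the power grows without bound and the speed approaches the maximal group velocity, which no localised wave can attain. The limiting shapes are explicit, the first being a single $\cos^2$ hump.

---

Waveguide arrays in photorefractive crystals support discrete solitons [1], and saturation makes them behave differently from those of the cubic discrete nonlinear Schrödinger (DNLS) equation. Their Peierls–Nabarro barrier vanishes repeatedly as the power increases, and simulations show high-power solitons to be unusually mobile [2]. Whether they can move *exactly* is a harder question. A uniformly moving profile always resonates with some linear wave, so it normally carries an oscillatory tail. It can be localised only as an embedded soliton [3], for which the tail amplitude vanishes.

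Melvin, Champneys, Kevrekidis and Cuevas [4,5] found numerically that this happens along curves in parameter space. Oxtoby and Barashenkov [6] obtained such waves at small amplitude by formal asymptotics beyond all orders, and variational approximations were given in [7]. A persistence theory for related lattices [8] rests on spectral hypotheses that were checked numerically. A mechanism based on complex singularities was proposed in [9] and applied to standing waves of the saturable lattice in [10]. Baldomá, Guardia and Pelinovsky [11] proved it for a fourth-order differential equation, leaving advance-delay equations open. The rigorous results for on-site DNLS lattices concern periodic travelling waves [12], or pulses that travel approximately for long but finite times [13]. We know of no published proof that the saturable lattice has even one localised travelling wave.

In this Letter we construct infinitely many families of them, without taking the coupling to be large or small. We work at high power, where saturable solitons are known to be broad with an almost linear core [14], and near the *sonic* speed, the largest group velocity of linear waves. At small amplitude this speed leads to the third-order NLS equation [15]. At large amplitude the wave consists of a long core between two fully nonlinear fronts. We first show that at the sonic speed a local average of the intensity is convex. This gives a priori bounds for the fronts, and a Wiener–Hopf index then gives them a non-zero topological degree. Finally, we join two fronts so that their radiation cancels exactly.

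The lattice we consider is

$$i\dot u_n=-\varepsilon\Delta_2u_n+F(|u_n|^2)u_n,\tag{1}$$

where $\varepsilon>0$ and $\Delta_2u_n=u_{n+1}+u_{n-1}-2u_n$. The model of [4] has $F(\rho)=1/(1+\rho)$. We assume only that $F$ is real and continuous, with $(1+\rho)F(\rho)$ bounded on $[0,\infty)$. Travelling waves are sought in the form

$$u_n(t)=\psi(n-ct)\,e^{i(\pi n/2-\Lambda t)}.\tag{2}$$

Any other carrier wavenumber can be absorbed into $\psi$ and $\Lambda$. The conserved power $P=\sum_n|u_n|^2$ equals $\int|\psi|^2$. Put

$$v=\frac{c}{2\varepsilon},\qquad \mu=1-\frac{\Lambda}{2\varepsilon},\qquad g=\frac{F}{2\varepsilon},\qquad\gamma=g(0).$$

Then (1) becomes the advance-delay equation

$$\mathcal L\psi:=-iv\psi'(z)+\tfrac i2\big[\psi(z+1)-\psi(z-1)\big]-\mu\psi(z)=g(|\psi|^2)\psi.\tag{3}$$

The symbol of $\mathcal L$ is $p(\lambda)=v\lambda-\sin\lambda-\mu$. Linear waves in the tail satisfy $p(\lambda)=\gamma$, while those in a fully saturated core satisfy $p(\lambda)=0$. At the sonic point $(v,\mu)=(1,0)$ the second equation has a triple root at the origin. The first has exactly one real root, which is simple if and only if $\gamma\notin2\pi\mathbb Z$. We assume this throughout.

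Near the sonic point the triple root can split into three real roots, whose spacing determines the core. Given $\tau=(\tau_1,\tau_2)$ with positive entries, let $\xi_1<\xi_2<\xi_3$ have sum zero and gaps $\xi_{j+1}-\xi_j=\tau_j$. Set

$$q_\tau(\xi)=\prod_j(\xi-\xi_j)=\xi^3-a\xi-b,\qquad H_\tau(y)=\sum_j\frac{e^{i\xi_jy}}{q_\tau'(\xi_j)}.$$

Then $H_\tau(0)=H_\tau'(0)=0$ and $H_\tau''(0)=-1$. For $\tau^*=(\pi k,\pi l)$, with $k,l$ coprime positive integers, $H=H_{\tau^*}$ is

$$H(y)=\frac{e^{i\xi_2y}}{\pi^2kl(k+l)}\big(le^{-i\pi ky}+ke^{i\pi ly}-k-l\big).\tag{4}$$

Its real zeros are the even integers, and $|H|$ is even and $2$-periodic. Up to scaling, these are the functions that Rosier found at the critical lengths of the linear KdV equation [16]. We also need the averaging kernel $T(s)=\frac14(1-|s|)_+^2$, whose integral is $1/6$.

**Theorem.** *Let $F(0)/(4\pi\varepsilon)\notin\mathbb Z$, and let $k,l$ be coprime positive integers. There are $L_0,C,\eta>0$ and a connected set of points $(L,c,\Lambda,\psi)\in\mathbb R^3\times L^2(\mathbb R)$, on which $L$ ranges over all of $[L_0,\infty)$, with the following properties. At each point, (2) solves (1), $\psi(-z)=\overline{\psi(z)}$, and*

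$$\begin{aligned}c&=2\varepsilon-\frac{\pi^2(k^2+kl+l^2)\,\varepsilon}{9L^2}+O(L^{-5/2}),\\ \Lambda&=2\varepsilon+\frac{\pi^3(2k+l)(k-l)(k+2l)\,\varepsilon}{81L^3}+O(L^{-7/2}).\end{aligned}\tag{5}$$

*For some $A\in[C^{-1},C]$, which may vary along the set,*

$$\begin{aligned}|\psi(z)|&=6AL^2\,|H(z/L-1)|+O(L^{3/2}),&&|z|\le L,\\ |\psi(z)|&\le Ce^{-\eta(|z|-L)},&&|z|\ge L.\end{aligned}\tag{6}$$

*If $k=l=1$, then $|H(x-1)|=2\pi^{-2}\cos^2(\pi x/2)$, and the wave is single-humped in the sense that $T*|\psi|^2$ is strictly decreasing for $z>0$.*

For the model of [4], the only couplings excluded are $\varepsilon=1/(4\pi m)$, $m=1,2,\dots$, all smaller than $0.08$. By (5) and (6), $P$ is comparable to $L^5$, and hence to $(2\varepsilon-c)^{-5/2}$. By connectedness, each family contains a wave of *every sufficiently large power*, and one of *every speed sufficiently close to $2\varepsilon$ from below*. The limit of $(\Lambda-2\varepsilon)/(2\varepsilon-c)^{3/2}$ determines $b/a^{3/2}$ and hence $k/l$, so different pairs give different families.

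From now on all constants, including those implied by $O$, $\lesssim$ and $\gtrsim$, depend only on $\varepsilon,F,k,l$. We write $Z=1+|z|$.

Our starting point is conservation of power, in a form analogous to Kato's smoothing identity for the KdV equation [17]. For a function $\phi$, let

$$\rho=|\phi|^2,\quad R=T*\rho,\quad\nabla\phi(z)=\phi(z+1)-\phi(z),\quad J(z)=\tfrac12\int_{z-1}^z|\nabla\phi|^2.$$

**Lemma 1.** *Let $v>0$, let $V$ be real and bounded, and let $\phi$ be a continuous solution of $\mathcal L\phi=V\phi$ that is square integrable near $+\infty$. Then*

$$v\rho'=\operatorname{Re}\,\overline{\phi(z)}\big[\nabla\phi(z)+\nabla\phi(z-1)\big],\qquad R''+(1-v)\rho=J.\tag{7}$$

*Moreover, there are $d,\kappa>0$, depending only on $\gamma$, with the following property. If $|1-v|+|\mu|\le d$, and $|V-\gamma|\le d$ on $z>0$, then $R'\le-\kappa R$ on $z\ge-1$.*

*Proof.* The equation reads

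$$v\phi'=\tfrac12\big[\nabla\phi(z)+\nabla\phi(z-1)\big]+i(\mu+V)\phi.$$

It gives the first identity, and shows that $\phi$, $R$ and $R'$ vanish at $+\infty$. The right side of that identity is $j(z)-j(z-1)$, where

$$j(z)=\operatorname{Re}\,\overline{\phi(z)}\phi(z+1)=\tfrac12\big[\rho(z)+\rho(z+1)-|\nabla\phi(z)|^2\big].$$

Integrating from $+\infty$ yields

$$v\rho(z)=\tfrac12\int_{z-1}^{z+1}\rho-J(z).\tag{8}$$

The second identity follows because $T''$ equals $\frac12\mathbf 1_{[-1,1]}$ minus a unit point mass at $0$.

For $s>0$, put $\Theta=v^{-1}\int_s^{s+1}(\mu+V)$. Variation of constants on $[s,s+1]$ gives

$$|e^{i\Theta}-1|\,|\phi(s)|\le|\nabla\phi(s)|+\frac1{2v}\int_{s-1}^{s+1}|\nabla\phi|.$$

For small $d$ the factor $|e^{i\Theta}-1|$ is bounded below, since $\gamma\notin2\pi\mathbb Z$. Squaring and integrating, we obtain $\int_{z+1}^\infty\rho\lesssim\int_z^\infty|\nabla\phi|^2$ for $z\ge-1$.

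Let $r(s)=\min\{1,(s-z+1)_+\}$, so that $\int_z^\infty J=\frac12\int r|\nabla\phi|^2$. Using $|\phi(s)|\le|\phi(s+1)|+|\nabla\phi(s)|$ first on $[z,z+1]$ and then on $[z-1,z]$, we get $\int r\rho\le C\int_z^\infty J$. Hence

$$-R'(z)=\int_z^\infty\big[J-(1-v)\rho\big]\ge(C^{-1}-d)\int r\rho.$$

Since $T(z-s)\le r(s)$, the claim follows once $d$ is small. ∎

Integrating (7) over the line shows that a solution of (3) in $L^2$ satisfies $(1-v)\int|\psi|^2=\frac12\int|\nabla\psi|^2$. Together with the reflection $n\mapsto-n$, this proves that every non-zero localised wave has $|c|<2\varepsilon$. The theorem shows that this elementary bound is sharp.

Next we invert $\mathcal L$. Fix a closed disc $\mathcal D$ about $\tau^*$, so small that $|H_\tau(y)|\gtrsim y^2$ for $|y|\le1$ and $\tau\in\mathcal D$. For $\tau\in\mathcal D$ and $0\le h\le h_0$, set

$$L=1/h,\qquad v=1-ah^2/6,\qquad\mu=bh^3/6.\tag{9}$$

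Thus $h=0$, $L=\infty$ is the sonic point. We will reduce $h_0$ finitely many times.

Choose $\eta_0\in(0,1)$ such that the origin is the only zero of $\lambda-\sin\lambda$ in the strip $|\operatorname{Im}\lambda|\le\eta_0$. Locally uniformly in $\omega$,

$$6L^3p(h\omega)=q_\tau(\omega)+O(h^2).$$

By Rouché's theorem, $p$ therefore has just three zeros in the strip. They are $\lambda_j=h\omega_j$, with $\omega_j=\xi_j+O(h^2)$ real. Define

$$G(z)=\frac1{2\pi}\int_{\operatorname{Im}\lambda=\eta_0}\frac{e^{i\lambda z}}{p(\lambda)}\,d\lambda,\qquad Q(z)=-\frac1{2\pi}\oint_{|\lambda|=\eta_0}\frac{e^{i\lambda z}}{p(\lambda)}\,d\lambda.$$

Then $G$ is a fundamental solution of $\mathcal L$. Moving the contour to $\operatorname{Im}\lambda=-\eta_0$ when $z<0$ gives

$$G=Q\mathbf 1_{z<0}+K,\qquad|K(z)|\lesssim e^{-\eta_0|z|}.\tag{10}$$

To obtain the bound, subtract $1/[v(\lambda-i)]$ from $1/p$. This term contributes $(i/v)e^{-z}\mathbf 1_{z>0}$, and the remainder is integrable on both edges of the strip.

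At $h=0$ we have $Q=3i(z^2-\frac1{10})$. For $h>0$ we have $Q=-i\sum_je^{i\lambda_jz}/p'(\lambda_j)$, with $p'(\lambda_j)=h^2[q_\tau'(\xi_j)+O(h^2)]/6$. Thus $Q''$ is uniformly bounded on $\mathbb R$, and $Q''=-6iH_\tau''(hz)+O(h^2)$ for $|z|\le2L$. The contour formula bounds $Q(0)$ and $Q'(0)$. Consequently, for $|z|\le2L$,

$$Q=-6iL^2H_\tau(hz)+O(Z),\qquad Q'=-6iLH_\tau'(hz)+O(1).\tag{11}$$

In particular $|Q(z)|\gtrsim z^2$ for $-L\le z\le-C$. This also holds at $h=0$.

Fix $0<\eta<\min\{\eta_0,\kappa/2\}$, small enough for Lemma 4 below. Let $Y=L^1(\mathbb R,e^{\eta z}dz)$, and let $X\subset Y$ be the space with norm

$$\|f\|=\int|f|w,\qquad w(z)=\begin{cases}Z^{1/2},&z<0,\\e^{\eta z},&z\ge0.\end{cases}$$

By dominated convergence, $G$ depends continuously on $(h,\tau)$ as an element of $Y$.

We place the right-hand front of the wave at $z=0$ and its centre at $z=-L$. The unknown $f\in X$ will be the nonlinear term on the right half of the wave, and the left half is supplied by reflection. Given $|\zeta|=1$, put

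$$f^r(z)=\zeta\,\overline{f(-2L-z)}\,\mathbf 1_{z<-L},\qquad\phi=G*(f+f^r),\qquad A=\int f,\tag{12}$$

with $f^r=0$ when $h=0$. Then $\mathcal L\phi=f+f^r$, and $\phi$ is locally absolutely continuous.

**Lemma 2.** *The norms of $e^{\eta z}\phi$ in $L^1$ and $L^\infty$ are $O(\|f\|)$. For $z\ge-L-2$ we have $|G*f^r|\lesssim\|f\|e^{-\eta_0(z+L)}$. For $-L-2\le z\le0$,*

$$|\phi-AQ|\lesssim\|f\|Z^{3/2},\qquad|\nabla\phi-AQ'|\lesssim\|f\|Z^{1/2}.\tag{13}$$

*Proof.* The first two claims follow from (10), since $e^{\eta z}G\in L^1\cap L^\infty$ and $|G(x)|\lesssim e^{-\eta_0x}$ for $x\ge-2$.

Next, $G=Q\mathbf 1_{z<0}+O(1)$ and $\nabla G=Q'\mathbf 1_{z<0}+O(1)$. So it suffices to prove, for $z\le0$, that

$$|G(z-s)-G(z)|\lesssim Z^{3/2}w(s),\qquad|\nabla G(z-s)-\nabla G(z)|\lesssim Z^{1/2}w(s).$$

If $|s|\le Z$, the left sides are $O(Z(1+|s|))$ and $O(1+|s|)$, and $1+|s|\lesssim Z^{1/2}w(s)$. If $s<-Z$, they are $O(Z^2)$ and $O(Z)$, and $Z^{1/2}\le w(s)$. If $s>Z$, both are $O(s^2)$, which is $O(w(s))$. ∎

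We now study the fronts, taking $h=0$. Choose $\delta>0$ so that $|g(\rho)-\gamma|\le d$ for $\rho\le13\delta$. For $0\le\sigma\le1$, let

$$V_\sigma(z,\rho)=(1-\sigma)\gamma\mathbf 1_{z>0}+\sigma g(\rho).$$

This deforms a linear step potential into the true nonlinearity. We call $f\in X$ a *front* if, for some $\sigma\in[0,1]$, the function $\phi=G*f$ satisfies

$$f=V_\sigma(z,|\phi|^2)\phi,\qquad R(-1)=\delta.$$

**Lemma 3.** *There is $C_0$ such that every front satisfies $\|f\|\le C_0$, $|A|\ge1/C_0$, and $\rho\le12\delta$ on $z\ge0$.*

*Proof.* We begin with upper bounds. Since $v=1$, (7) shows that $R$ is convex, and hence non-increasing. By (8), and because $T*\mathbf 1_{[-1,1]}\ge1/12$ on $[-1,1]$,

$$\rho(z)\le\tfrac12\int_{z-1}^{z+1}\rho\le6\int_{z-1}^{z+1}R\le12R(z-1).$$

Thus $\rho\le12\delta$ on $z\ge0$, and the last part of Lemma 1 applies. With convexity, it gives

$$\rho(z)\le12\delta e^{-\kappa z}\quad(z\ge0),\qquad R'(z)\le-\kappa\delta\quad(z\le-1).\tag{14}$$

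On $z<0$, saturation gives $|f|\lesssim(1+|\phi|)^{-1}$. So $f$ is uniformly bounded, and (10) and (14) imply $|\phi|\lesssim Z^3$.

Next we show that $R$ grows quickly to the left. Put $\chi(s)=e^{-|s|/200}$, $\theta=e^{1/200}$ and $S=\chi*R$. Convolving $\chi$ with a non-negative measure on $[-1,1]$ multiplies it by the mass of that measure, up to a factor in $[\theta^{-1},\theta]$. Hence (7) and the Cauchy–Schwarz inequality give

$$S\ge\frac{\chi*\rho}{6\theta},\qquad S''\ge\frac{\chi*|\nabla\phi|^2}{2\theta},\qquad|S'|\le\frac{\theta^2}3(\chi*\rho)^{1/2}(\chi*|\nabla\phi|^2)^{1/2}.$$

Therefore

$$(S')^2\le\tfrac43\theta^6SS''\le\tfrac75SS'',$$

which says that $S^{2/7}$ is convex. We have $S(-1)\lesssim1$ by the cubic bound, and $S'(-1)\le-\kappa\delta$ by (14). It follows that $S(z)\gtrsim|z+1|^{7/2}$ for $z\le-1$.

For $z\le0$, split the integral $S(z)=\int\chi(z-s)R(s)\,ds$ at $s=2z$. Monotonicity of $R$ and the cubic bound give $S(z)\le400R(2z)+C$. Thus

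$$R(z)\gtrsim|z|^{7/2}\qquad(z\le-C).\tag{15}$$

To make this pointwise, we claim that $\rho(z)\ge R(z)$ whenever $R(z)$ exceeds a fixed constant. Since $f$ is bounded, the polynomial $\Pi_z(x)=\int_z^\infty Q(z+x-s)f(s)\,ds$, of degree at most two, satisfies

$$|\phi(z+x)-\Pi_z(x)|\lesssim(1+|x|)^3.$$

Suppose there were fronts and points $z_n$ with $R_n(z_n)\to\infty$ and $\rho_n(z_n)<R_n(z_n)$. The expression $(T*|\Pi|^2)(0)^{1/2}$ is a norm on polynomials of degree at most two. So a subsequence of $\phi_n(z_n+\cdot)/\sqrt{R_n(z_n)}$ converges locally uniformly to a polynomial $\Pi$, with $(T*|\Pi|^2)(0)=1$ and $|\Pi(0)|\le1$.

The polynomial $T*|\Pi|^2$ is non-negative and non-increasing on $\mathbb R$, so it is constant. Its degree is $2\deg\Pi$, so $\Pi$ is constant and $|\Pi|^2=6$. This contradiction proves the claim.

By (15), we now have $|\phi|\gtrsim|z|^{7/4}$ for $z\le-C$, and so $|f|\lesssim Z^{-7/4}$ for $z<0$. With (14), this bounds $\|f\|$. Finally, (13) gives

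$$|z|^{7/4}\lesssim|A|z^2+|z|^{3/2}\qquad(z\le-C).$$

Taking one sufficiently large fixed value of $|z|$ bounds $|A|$ from below. ∎

The front at $\sigma=0$ is supplied by Krein's theorem [18]. Let $W\in L^1(\mathbb R)$ and $\widehat W(\lambda)=\int We^{-i\lambda z}dz$. Suppose that $1-\widehat W$ has no real zero, and that its argument increases by $2\pi\nu\ge0$ along the real line. The theorem states that $f\mapsto f-\mathbf 1_{z>0}W*f$ maps $L^1(0,\infty)$ onto itself, with a kernel of dimension $\nu$.

Define

$$Bf=f-\gamma\mathbf 1_{z>0}\,G*f,\qquad\mathcal Bf=\Big(Bf,\int f\Big).$$

**Lemma 4.** *For $\eta$ and then $h_0$ small enough, $\mathcal B:X\to X\times\mathbb C$ is an isomorphism, and its inverse is norm continuous in $(h,\tau)$.*

*Proof.* First take $h=0$. After conjugation by $e^{\eta z}$, the restriction of $B$ to functions supported in $z>0$ is an operator of Krein's type. Its symbol is $1-\gamma/p$ on the line $\operatorname{Im}\lambda=\eta$. Let $\lambda_*$ be the simple real root of $p=\gamma$, and write

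$$1-\frac\gamma{p(\lambda)}=\frac{(\lambda-\lambda_*)(\lambda^2+1)}{\lambda^3}\,M(\lambda).$$

Since $p$ is increasing on $\mathbb R$, the function $M$ is positive there. It is analytic in the strip $|\operatorname{Im}\lambda|\le\eta_0$, and tends uniformly to $1$ at the ends of the strip. Hence $\operatorname{Re}M>0$ on $\operatorname{Im}\lambda=\eta$ when $\eta$ is small. The rational factor tends to $1$, and has one zero and no pole above this line. So $\nu=1$.

Because $Bf=f$ on $z<0$, it follows that $B:X\to X$ is onto. Its kernel is spanned by one function $f_0$, supported in $z>0$. The corresponding $R$ is non-increasing by Lemma 1. Thus $R(-1)>0$, as otherwise $G*f_0$ would vanish on $z>0$, forcing $f_0=0$. A multiple of $f_0$ is therefore a front, and Lemma 3 gives $\int f_0\neq0$. Hence $\mathcal B$ is invertible at $h=0$.

The remaining assertions follow from the continuity of $G$ in $Y$. ∎

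We can now join two fronts.

*Proof of the theorem.* In the real Banach space $X\times\mathbb R^2$, let

$$\Omega=\Big\{(f,\tau):\ \|f\|<2C_0,\ \operatorname{Re}A>\frac1{2C_0},\ \tau\in\operatorname{int}\mathcal D\Big\}.$$

Since $|e^{-i\lambda_jz}-1|\lesssim h^{1/2}w(z)$, on $\overline\Omega$ we have

$$m_j:=\int fe^{-i\lambda_jz}dz=A+O(h^{1/2}).$$

So the $m_j$ are non-zero, and the principal arguments of their ratios are $O(h^{1/2})$. In (12), choose

$$\zeta=\beta^2,\qquad\beta=ie^{-i\omega_2}m_2/|m_2|,$$

and put

$$N=\mathbf 1_{z>-L}V_\sigma(z,|\phi|^2)\phi-\gamma\mathbf 1_{z>0}\,G*f.$$

Define $\mathcal F_{h,\sigma}(f,\tau)=(\tilde f,\tilde\tau)$ by

$$\begin{aligned}\tilde f&=\mathcal B^{-1}\big(N,\ \operatorname{Re}A+\delta-R(-1)\big),\\ \tilde\tau_j&=\tau_j+\tau_j^*+\arg(m_{j+1}/m_j)-(\omega_{j+1}-\omega_j),\qquad j=1,2.\end{aligned}$$

At a fixed point, $A$ is real, $R(-1)=\delta$, and

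$$f=\mathbf 1_{z>-L}V_\sigma(z,|\phi|^2)\phi,\qquad\omega_{j+1}-\omega_j=\tau_j^*+\arg(m_{j+1}/m_j).\tag{16}$$

*Compactness.* We show that $\mathcal F$ is continuous and compact on $[0,h_0]\times[0,1]\times\overline\Omega$. By (11) and (13), $|\phi|\gtrsim z^2$ for $-L\le z\le-C$. Hence $|N|\lesssim Z^{-2}$ on $z<0$. On $z>0$,

$$N=\sigma\,[g(\rho)-\gamma]\phi+\gamma\,G*f^r.$$

By Lemma 2 and the continuity of $g$ at $0$, both tails of $\int|N|w$ are therefore uniformly small.

The kernels $G$ form a compact subset of $Y$, and $f+f^r$ is bounded in $Y$. By the Kolmogorov–Riesz theorem, the functions $\phi$ are precompact in $L^1_{\rm loc}$. They are also locally uniformly bounded. Passing to almost everywhere convergent subsequences and using dominated convergence shows that the functions $N$ are precompact in $X$.

Moreover, $\phi\in Y$ depends continuously on $(h,f,\tau)$. This includes $h=0$, because $\|f^r\|_Y\le e^{-\eta L}\|f\|$. The same subsequence argument then gives the continuity of $N$ and $R(-1)$. With Lemma 4, this proves the claim.

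*Degree.* At $h=0$, every fixed point consists of a front and $\tau=\tau^*$. By Lemma 3, none lies on $\partial\Omega$, for any $\sigma$.

Normalise $\int f_0=1$, and let $R_0>0$ be the value of $R(-1)$ for $f_0$. At $h=\sigma=0$ we have $N=0$, so $\mathcal F$ takes values in $\mathbb Rf_0\times\mathbb R^2$. On this subspace, $I-\mathcal F$ is

$$(\alpha f_0,\tau)\mapsto\big((\alpha^2R_0-\delta)f_0,\ \tau-\tau^*\big).$$

It has exactly one zero with $\alpha>0$. This zero has positive Jacobian, and lies in $\Omega$ by Lemma 3. By the reduction and homotopy properties of the Leray–Schauder degree [19],

$$\deg(I-\mathcal F_{0,1},\Omega,0)=1.$$

Set $\sigma=1$ from now on. By compactness, there is still no fixed point on $\partial\Omega$ for $h\le h_0$, once $h_0$ is reduced. The Leray–Schauder continuation theorem [19] gives a compact connected set of fixed points meeting both $h=0$ and $h=h_0$.

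Take a component of its part $\{h>0\}$ that meets $h=h_0$. Every component of a proper open subset of a continuum accumulates on the boundary of that subset. Hence $h$ takes all values in $(0,h_0]$ on this component.

*Cancellation of the radiation.* Consider a fixed point with $h>0$. By (16), $f$ vanishes for $z<-L$. Thus $f_{\rm e}=f+f^r$ decays exponentially at both ends, and is invariant under the reflection

$$u^\sharp(z)=\zeta\,\overline{u(-2L-z)}.$$

A change of variables gives

$$\widehat{f_{\rm e}}(\lambda_j)=m_j+\zeta e^{2i\omega_j}\,\overline{m_j}.$$

This vanishes for $j=2$ by the choice of $\zeta$. It then vanishes for $j=1,3$ by (16), since $\tau_j^*\in\pi\mathbb Z$. Consequently $Q*f_{\rm e}\equiv0$, and

$$\phi(z)=(K*f_{\rm e})(z)-\int_{-\infty}^zQ(z-s)f_{\rm e}(s)\,ds.$$

So $\phi$ decays exponentially as $z\to-\infty$ too.

The operator $\mathcal L$ commutes with $\sharp$, and is injective on $L^2$ because $p\ne0$ almost everywhere. Hence $\phi^\sharp=\phi$. By (16) and this symmetry, $\mathcal L\phi=g(|\phi|^2)\phi$ on the whole line. Therefore

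$$\psi(z)=\overline\beta\,\phi(z-L)$$

is a $C^1$ solution of (3), with $\psi(-z)=\overline{\psi(z)}$. It depends continuously on the fixed point in $L^2$, because $\phi$ is continuous in $Y$ and $e^{\eta z}\phi$ is uniformly bounded.

*Asymptotics.* Equation (16) gives $\tau=\tau^*+O(h^{1/2})$. At $\tau^*$,

$$a=\frac{\pi^2}{3}(k^2+kl+l^2),\qquad b=-\frac{\pi^3}{27}(2k+l)(k-l)(k+2l),$$

so (9) yields (5). Also $H_\tau''-H''=O(h^{1/2})$ on bounded sets, and $H_\tau-H$ vanishes at $0$ together with its derivative. With $y=z/L$, (11) and (13) therefore give, for $-L-2\le z\le0$,

$$\phi=-6iAL^2H(y)+O(Z^{3/2}),\qquad\nabla\phi=-6iALH'(y)+O(Z^{1/2}).\tag{17}$$

Together with Lemma 2 and the symmetry, this proves (6).

*The single hump.* Let $k=l=1$, so that $H(y)=-2\pi^{-2}\sin^2(\pi y/2)$. We must show that $R'<0$ on $z>-L$.

Any sequence of fixed points with $h\to0$ has a subsequence converging to a front. On $z\ge0$ the corresponding functions $\phi$ decay uniformly, and are uniformly Lipschitz by (3), so they converge uniformly there. By Lemma 3, $\rho\le13\delta$ on $z\ge0$ for small $h$. Lemma 1 then gives $R'\le-\kappa R$ on $z\ge-1$.

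Here $R>0$. Otherwise $\phi$ would vanish on a half-line, and then everywhere, by solving (3) for the delayed term. So $R'<0$ on $z\ge-1$.

On any fixed interval $[-z_1,-1]$, (7) gives $R''\ge-(1-v)\rho=O(h^2)$. Since $R'(-1)\le-\kappa\delta$, we have $R'<0$ there for small $h$.

Further left, (7) and (17) give

$$v\rho'=72A^2L^3H(y)H'(y)+O(Z^{5/2}).$$

For $-7/8\le y\le0$ the leading term is at most $-C^{-1}|z|^3$. Hence $R'=T*\rho'<0$ on $[-7L/8+1,-z_1]$, for a sufficiently large fixed $z_1$.

Finally, for $-1\le y\le-3/4$,

$$R''=J-(1-v)\rho=6A^2L^2\big[3H'(y)^2-\pi^2H(y)^2\big]+o(L^2).$$

The bracket equals $4\pi^{-2}\sin^2(\pi y/2)\,[4\cos^2(\pi y/2)-1]$, which is negative and bounded away from zero on this interval. Since $R'(-L)=0$ by symmetry, $R'<0$ on $(-L,-3L/4]$ as well. For large $L$, these ranges cover $z>-L$. ∎

In conclusion, the saturable lattice has exact radiationless travelling waves at all couplings outside an explicit discrete set. They exist at every sufficiently large power and at speeds up to the sharp limit $2\varepsilon$, and they include a single-humped family. As in the computations of [4], they lie in a region with a single resonance. Here the tail vanishes because the three wavenumbers of the core fit into its length, and no exponentially small quantity has to be evaluated. The proof uses only that the nonlinearity saturates, so it also covers other response functions, such as $F=(1+\rho)^{-2}$ and $F=e^{-\rho}$.

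Several questions remain. At the excluded couplings the resonant linear wave is itself sonic, and the decay estimate of Lemma 1 degenerates. We have not proved that the front is unique, which would fix the limiting value of $A$. Nor have we shown that our families connect to the particular branches computed in [4], or that the waves are stable. Stability is the natural next step towards observing them in photorefractive arrays.

**References**

[1] J.W. Fleischer *et al.*, Phys. Rev. Lett. **90**, 023902 (2003).

[2] Lj. Hadžievski, A. Maluckov, M. Stepić and D. Kip, Phys. Rev. Lett. **93**, 033901 (2004).

[3] J. Yang, B.A. Malomed and D.J. Kaup, Phys. Rev. Lett. **83**, 1958 (1999).

[4] T.R.O. Melvin, A.R. Champneys, P.G. Kevrekidis and J. Cuevas, Phys. Rev. Lett. **97**, 124101 (2006).

[5] T.R.O. Melvin, A.R. Champneys, P.G. Kevrekidis and J. Cuevas, Physica D **237**, 551 (2008).

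[6] O.F. Oxtoby and I.V. Barashenkov, Phys. Rev. E **76**, 036603 (2007).

[7] M. Syafwan, H. Susanto, S.M. Cox and B.A. Malomed, J. Phys. A **45**, 075207 (2012).

[8] D.E. Pelinovsky, T.R.O. Melvin and A.R. Champneys, Physica D **236**, 22 (2007).

[9] G.L. Alfimov, E.V. Medvedeva and D.E. Pelinovsky, Phys. Rev. Lett. **112**, 054103 (2014).

[10] G.L. Alfimov, A.S. Korobeinikov, C.J. Lustri and D.E. Pelinovsky, Nonlinearity **32**, 3445 (2019).

[11] I. Baldomá, M. Guardia and D.E. Pelinovsky, arXiv:2412.01563.

[12] C. García-Azpeitia, arXiv:1508.00832; D. Hennig, arXiv:1707.08947.

[13] J. Bernier and E. Faou, SIAM J. Math. Anal. **51**, 1607 (2019).

[14] Y. Li *et al.*, *Quasi-compactons in inverted nonlinear photonic crystals*, arXiv:1110.0049.

[15] D.E. Pelinovsky and V.M. Rothos, Physica D **202**, 16 (2005); J. Yang and T.R. Akylas, Stud. Appl. Math. **111**, 359 (2003).

[16] L. Rosier, ESAIM Control Optim. Calc. Var. **2**, 33 (1997).

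[17] T. Kato, Adv. Math. Suppl. Stud. **8**, 93 (1983).

[18] M.G. Krein, Amer. Math. Soc. Transl. (2) **22**, 163 (1962).

[19] J. Leray and J. Schauder, Ann. Sci. École Norm. Sup. **51**, 45 (1934).
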